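# Integer points on generalised Markoff–Hurwitz and Dwork hypersurfaces: a saving linear in the dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count solutions of $f_1(x_1)+\dots+f_n(x_n)=ax_1^{k_1}\cdots x_n^{k_n}$ in nonzero integers in a cube of side $h$. We prove the bound $O(h^{2n/3+\varepsilon})$ for every cube, and $O(h^{(7n+4)/11+\varepsilon})$ for cubes at polynomial distance from the origin. For the Dwork hypersurface, the best previous exponent was $n-O(n^{1/3})$. For polynomials of bounded degree we obtain an exponent independent of $n$, valid in every cube and optimal for quadratics. For the Markoff–Hurwitz equation we determine asymptotically the largest number of solutions in a cube.

## 1. Introduction

Let $n\ge2$, let $f_1,\dots,f_n\in\mathbb Z[X]$, let $a$ be a nonzero integer, and let $k_1,\dots,k_n$ be positive integers. Consider
$$f_1(x_1)+\dots+f_n(x_n)=a\,x_1^{k_1}\cdots x_n^{k_n}\tag{1}$$
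in a box
$$\mathfrak B=[u_1+1,u_1+h]\times\dots\times[u_n+1,u_n+h],\qquad u_i,h\in\mathbb Z,\quad h\ge2 .$$
When all $k_i=1$, the choice $f_i=X^2$ gives the Markoff–Hurwitz hypersurface, and $f_i=X^n$ gives the Dwork hypersurface.

Let $N(\mathfrak B)$ be the number of integer solutions in $\mathfrak B$, and $N^*(\mathfrak B)$ the number with $x_1\cdots x_n\neq0$. Call $\mathfrak B$ *diagonal* if $u_1=\dots=u_n$. Implied constants may depend on the equation and on fixed parameters such as $\varepsilon>0$, but never on the box.

### Previous results

Shparlinski [12] gave the bound $O(h^{n-4+\varepsilon})$ for small $\varepsilon$, odd $k_i$, at least two nonconstant $f_i$, and $n\ge225\varepsilon^{-2}+6$. It is stated for $N$ but must be read as a bound for $N^*$. Indeed, if $f_1=X$, $f_2=-X$ and the other $f_i$ vanish, then $x_1=x_2$, $x_3=0$ gives $h^{n-2}$ solutions in $[0,h-1]^n$.

The strongest bounds we know for the family (1) are those of Chang and Shparlinski [4, Theorems 1–3]:

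* $N^*(\mathfrak B)\ll h^{n-4r/9}$ if the $k_i$ are odd, all $\deg f_i\le d$, $\max|u_i|\le\exp(C(r)h^{4/9})$, and $n>(d+1)(d+2)2^r\max\{2r,3r-9/2\}+2$.
* $N^*(\mathfrak B)\ll h^{n-r/3}$ if the $k_i$ are odd, all $\deg f_i\ge r$, $\max|u_i|\le\exp(Ch^{1/3})$, and $n>2r^3+1$.
* $N^*(\mathfrak B)\ll h^{d(d+1)/2+\varepsilon}$ if all $f_i=X^d$ and $\mathfrak B$ is diagonal.

The first two save amounts of order $\log n$ and $n^{1/3}$ in the exponent. Results for general hypersurfaces, such as those of Marmon [11] and Verzobio [15], save at most $4$. For the Markoff–Hurwitz equation in boxes centred at the origin, Gamburd, Magee and Ronan [7] proved an asymptotic formula, refining work of Baragar [1].

### New results

None of our results has a parity condition on the $k_i$.

**Theorem 1.**

(a) *For every box,*
$$N^*(\mathfrak B)\ll h^{2n/3+\varepsilon}.$$
*The constant depends only on $k_1,\dots,k_n$ and $\varepsilon$, and the $f_i$ may be arbitrary real-valued functions.*

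(b) *Fix $\Lambda>0$. If $\max|u_i|\le h^\Lambda$, then*
$$N^*(\mathfrak B)\ll h^{(7n+4)/11+\varepsilon}.$$

Part (a) reaches the exponent $n-4$ at $n=12$, and part (b) is stronger than (a) for $n\ge13$. Both apply to the Dwork hypersurface.

**Theorem 2.** *Suppose that all $f_i$ have degree at most $d$.*

(a) *If $d\le2$, then $N^*(\mathfrak B)\ll h^{1+\varepsilon}$ for every box.*

(b) *If $d\ge3$, then $N^*(\mathfrak B)\ll h^{d-1+1/d+\varepsilon}$ for every box.*

(c) *If $d\ge3$, then $N^*(\mathfrak B)\ll h^{\min\{2d/3,\,(7d+4)/11\}+\varepsilon}$ for every diagonal box.*

Theorem 2(a) is optimal for every $n$, since $\sum x_i^2-(n-2)=2\prod x_i$ has the solutions $(x,x,1,\dots,1)$. The equation $\sum x_i^3-(n-3)=3\prod x_i$ has the solutions $(x,y,-x-y,1,\dots,1)$. So Theorem 1(a) is optimal for $n=3$, and Theorem 2(c) is optimal for $d=3$ and every $n\ge3$. We do not claim optimality in the other cases.

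**Theorem 3.** *Let $n\ge3$ and $a\ge1$, and suppose that $x_1^2+\dots+x_n^2=ax_1\cdots x_n$ has a nonzero integer solution. Then, as $h\to\infty$,*
$$\max_{u_1,\dots,u_n}N(\mathfrak B)\sim c(n,a)(\log h)^{\beta(n)},$$
*where $\beta(n)$ is Baragar's exponent and $c(n,a)>0$ is the constant of [7].*

Solutions with a zero coordinate satisfy a purely additive equation. A degree hypothesis controls them and gives the bound of [12] for the full count.

**Corollary 4.** *If $n\ge12$ and at least nine of the $f_i$ have degree at least $3$, then $N(\mathfrak B)\ll h^{n-4+\varepsilon}$ for every box.*

In place of character sums, we view (1) as a point–line incidence problem, in the spirit of Elekes [5]. The Szemerédi–Trotter theorem then gives the exponent $2n/3$. To go below it we use the fact that our lines have integer slopes. The main new tool is Theorem 7, which bounds the number of pairs of lattice points spanning an integer slope.

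We write $X\lesssim Y$ if $X\ll h^\varepsilon Y$ for every $\varepsilon>0$.

## 2. Reduction to incidences

A *brick* is a product $\mathcal A=A_1\times\dots\times A_n$ of nonempty sets of nonzero integers, each of diameter less than $h$. Let $N(\mathcal A)$ be the number of solutions of (1) in $\mathcal A$. For $J\subseteq\{1,\dots,n\}$ put $\mathcal A_J=\prod_{i\in J}A_i$.

The following divisor bound is of the type proved by Chang [3, Proposition 3] and used in [4]. We give an elementary proof.

**Lemma 5.** *Uniformly in $z$ and $\mathcal A$, the number of $x\in\mathcal A_J$ with $\prod_{i\in J}x_i^{k_i}=z$ is $\lesssim1$.*

*Proof.* We use induction on $|J|$, the empty case being trivial. Let $\kappa=\sum_{i\in J}k_i$. Let $U$ be the largest absolute value of an element of $\bigcup_{i\in J}A_i$, attained in $A_j$. We may assume that $z$ is an integer with $0<|z|\le U^\kappa$. If $U\le(2h)^{(\kappa+1)^2}$, the usual divisor bound suffices.

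Otherwise all elements of $A_j$ have absolute value at least $U/2$, and any two distinct ones have greatest common divisor less than $h$. Suppose that distinct $y_0,\dots,y_\kappa\in A_j$ divide $z$. Then
$$|z|\ge\operatorname{lcm}(y_0,\dots,y_\kappa)\ge\frac{\prod_i|y_i|}{\prod_{i<l}\gcd(y_i,y_l)}\ge\frac{(U/2)^{\kappa+1}}{h^{\kappa(\kappa+1)/2}}>U^\kappa,$$
where the second inequality is checked prime by prime. This is impossible. So there are at most $\kappa$ choices for $x_j$, and the induction hypothesis applies to each. ∎

Define a set of points and a set of lines by
$$\mathcal P_J=\Big\{\Big(\prod_{i\in J}x_i^{k_i},\ \sum_{i\in J}f_i(x_i)\Big):x\in\mathcal A_J\Big\},\qquad
\mathcal L_J=\big\{\,Y=aDX-B:(D,B)\in\mathcal P_J\big\},$$
with $\mathcal P_\emptyset=\{(1,0)\}$. By Lemma 5, each vertical line contains $\lesssim1$ points of $\mathcal P_J$, and each point comes from $\lesssim1$ tuples.

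Equation (1) says that the point given by the coordinates in $J$ lies on the line given by the coordinates in the complement $J^c$. Writing $I$ for the number of incidences, we get
$$N(\mathcal A)\lesssim I(\mathcal P_J,\mathcal L_{J^c}).\tag{2}$$
The Szemerédi–Trotter theorem [13] states that, for finite sets of points and lines in $\mathbb R^2$,
$$I(\mathcal P,\mathcal L)\ll(|\mathcal P||\mathcal L|)^{2/3}+|\mathcal P|+|\mathcal L|.\tag{3}$$

**Proposition 6.** *For every brick, $N(\mathcal A)\lesssim|\mathcal A|^{2/3}+h$.*

*Proof.* If some $|A_i|\ge|\mathcal A|^{1/3}$, take $J=\{i\}$. Otherwise take $J=\{1,\dots,j\}$ with $j$ least such that $|\mathcal A_J|\ge|\mathcal A|^{1/3}$. In both cases $|\mathcal A_J|$ and $|\mathcal A_{J^c}|$ are at most $\max\{h,|\mathcal A|^{2/3}\}$, and their product is $|\mathcal A|$. Apply (2) and (3). ∎

The integer points of $\mathfrak B$ with nonzero coordinates form a brick, and no property of the $f_i$ has been used. This proves Theorem 1(a).

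## 3. Lattice points spanning integer slopes

In this section $H\ge3$, and implied constants are absolute unless indicated. Call a set *admissible* if it lies in $\mathbb Z^2\cap[-H,H]^2$ and its points have distinct abscissae. Such a set has at most $2H+1$ points.

A *curve* is the complex zero set of an irreducible polynomial in $\mathbb Q[X,Y]$. By Bézout's theorem, distinct curves of degrees $e$ and $e'$ have at most $ee'$ common points.

Two points $(x,y)$ and $(x',y')$ form an *integral pair* if $x\ne x'$ and $x-x'$ divides $y-y'$. The two points are then congruent modulo every divisor of $x-x'$.

**Theorem 7.** *Let $\mathcal P$ be admissible and let $M\ge|\mathcal P|$. Suppose that, for all $e$, every curve of degree $e$ contains at most $(eM)^{2/3}$ points of $\mathcal P$. Then $\mathcal P$ contains $O_\varepsilon(H^\varepsilon|\mathcal P|^{5/4}M^{1/2})$ integral pairs.*

We start with a simple form of the regularisation argument of Erdős and Simonovits [6]. In a graph, $E(U)$ denotes the number of edges inside a vertex set $U$.

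**Lemma 8.** *Suppose that a graph on a set $S$ of $\nu\ge1$ vertices satisfies $E(U)\le E(S)(|U|/\nu)^{5/4}$ for all $U\subseteq S$. Then deleting at most $2^{-9}\nu$ vertices leaves at least half of the edges.*

*Proof.* Let $W$ be the deleted set, with $m=|W|\ge1$. Split $S\setminus W$ into at most $\nu/m$ blocks of size at most $m$. Every edge meeting $W$ lies in the union of $W$ and one block. So there are at most $(\nu/m)(2m/\nu)^{5/4}E(S)\le E(S)/2$ such edges. ∎

### A sieve inequality

Let $S$ be an admissible set whose points are coloured red and blue. Call a curve *mixed* if it contains points of $S$ of both colours. For $\mu\ge1$, call $S$ *$\mu$-dispersed* if every mixed curve $C$ contains at most $\mu\deg C$ points of $S$. This property passes to subsets.

For $P\in S$ and a prime $p$, let $t_p(P)$ be the number of points of $S$ of the opposite colour that are congruent to $P$ modulo $p$. For $t\ge1$ put
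$$w_t(P)=\sum_{p:\ t_p(P)\ge t}\log p .$$

The next lemma adapts the polynomial method for ill-distributed sets of Helfgott and Venkatesh [8] and Walsh [16]. It uses two standard facts.

* *Siegel's lemma* [2, Lemma 2.9.1]. A system of $m$ homogeneous linear equations in $m'\ge2m$ unknowns, with integer coefficients bounded by $T\ge1$, has a nonzero integer solution bounded by $m'T$.
* *Mahler's inequality* [10]. If $G$ divides $F\neq0$ in $\mathbb Z[X,Y]$, then $\|G\|_1\le4^{\deg F}\|F\|_1$. Here $\|\cdot\|_1$ is the sum of the absolute values of the coefficients.

**Lemma 9.** *Let $S$ be $\mu$-dispersed with $|S|=\nu$. Let $1\le t\le\nu$ and $0<\lambda\le1$. Then all but at most $\lambda\nu$ points $P\in S$ satisfy*
$$w_t(P)\ll\Big(\sqrt{\frac{\nu}{t}}+\frac{\mu}{\lambda t}\Big)\log H .$$

*Proof.* The primes modulo which two distinct points of $S$ are congruent have product at most $2H$. Hence $t\,w_t(P)\le\nu\log 2H$, which suffices if $\lambda\nu<4\mu$. Otherwise put
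$$\ell=\Big\lfloor\min\Big\{\sqrt{\nu/t},\ \frac{\lambda\nu}{4\mu}\Big\}\Big\rfloor\ge1 .$$

Choose $P_1,\dots,P_{\ell^2}$ independently and uniformly from $S$. There are $(2\ell+1)(\ell+1)>2\ell^2$ monomials of degree at most $2\ell$. By Siegel's lemma we can fix, for each outcome, a nonzero $F\in\mathbb Z[X,Y]$ of degree at most $2\ell$ that vanishes at all $P_j$ and has coefficients $O(\ell^2H^{2\ell})$. By Mahler's inequality there is an absolute constant $c\geq 1$ such that every divisor $G$ of $F$ satisfies $|G(P)|\le H^{c\ell}$ on $S$. Put $z=c\ell\log H$.

The mixed components of $F=0$ contain at most $2\ell\mu\le\lambda\nu/2$ points of $S$. So, apart from at most $\lambda\nu$ exceptions, each $P\in S$ lies on a mixed component with probability at most $1/2$. Fix a non-exceptional $P$, say red, and write $w=w_t(P)$. If $w\le2z$ we are done, so assume $w>2z$.

Let $Z_j$ be the sum of $\log p$ over those primes with $t_p(P)\ge t$ for which $P\equiv P_i\pmod p$ for some blue $P_i$ with $i\le j$. Then $Z_0=0$ and $0\le Z_{j+1}-Z_j\le\log2H$.

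Suppose that $P$ lies on no mixed component. Let $G$ be the product of the irreducible factors of $F$ in $\mathbb Z[X,Y]$ that vanish at some blue point. Then $G(P)\ne0$, while $G$ vanishes at every blue $P_i$. Each prime counted in $Z_{\ell^2}$ therefore divides $G(P)$, and so $Z_{\ell^2}\le z$. It follows that
$$\Pr(Z_j\le z)\ge1/2\qquad(0\le j\le\ell^2).$$

Now condition on $P_1,\dots,P_j$, and suppose $Z_j\le z$. The primes counted in $w$ but not in $Z_j$ have total weight at least $w/2$. Each is picked up by $P_{j+1}$ with probability at least $t/\nu$. So the conditional expectation of $Z_{j+1}-Z_j$ is at least $tw/(2\nu)$. On the other hand, for every outcome,
$$\sum_{0\le j<\ell^2}\mathbf 1_{\{Z_j\le z\}}(Z_{j+1}-Z_j)\le z+\log2H .$$
Taking expectations gives $\ell^2tw/(4\nu)\ll\ell\log H$. Thus $w\ll\nu(\ell t)^{-1}\log H$, and the lemma follows from the definition of $\ell$. ∎

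### Dispersed sets

The weighted extremal choice in the next proof is in the spirit of the GCD graphs of Koukoulopoulos and Maynard [9].

**Proposition 10.** *A $\mu$-dispersed admissible set $\mathcal P$ contains $O_\varepsilon(H^\varepsilon\mu^{1/2}|\mathcal P|^{3/2})$ red–blue integral pairs.*

*Proof.* Regard these pairs as the edges of a graph, and assume that there is at least one. Fix $0<\eta<1/2$ and put $s=1/2+\eta$. Let $K=K(\eta)\ge1$ be a constant chosen below. Write $\omega(q)$ for the number of prime factors of $q$.

Consider pairs $(q,S)$ where $q\ge1$ is squarefree, $S\subseteq\mathcal P$ lies in one residue class of $\mathbb Z^2$ modulo $q$, and $E(S)>0$. Necessarily $q\le2H$. Choose such a pair maximising
$$K^{\omega(q)}E(S)/|S|^{1+s}.$$
Put $\nu=|S|$ and $\delta=E(S)/\nu$. By maximality, $E(U)\le E(S)(|U|/\nu)^{1+s}$ for all $U\subseteq S$, so Lemma 8 applies to $S$. Moreover, if $U\subseteq S$ lies in one class modulo a prime $p\nmid q$, then comparison with $(pq,U)$ gives
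$$E(U)\le K^{-1}\delta\,|U|\,(|U|/\nu)^s.\tag{4}$$

We claim that
$$\delta\ll_\eta H^{2\eta}\mu.\tag{5}$$
This implies the proposition. Indeed $\delta\le\nu$ and $K^{\omega(q)}\ll_\eta H^\eta$, so comparison with $(1,\mathcal P)$ gives
$$E(\mathcal P)\le K^{\omega(q)}\delta\nu^{-s}|\mathcal P|^{1+s}\le K^{\omega(q)}\delta^{1/2}|\mathcal P|^{3/2+\eta}\ll_\eta H^{3\eta}\mu^{1/2}|\mathcal P|^{3/2}.$$

To prove (5), apply Lemma 9 to $S$ for each $t=1,2,4,\ldots$ up to $\nu$, with $\lambda=2^{-9}/(1+\log_2\nu)$. Delete all the exceptional points. By Lemma 8, the remaining set $S'$ has $E(S')\ge\delta\nu/2$. For $P\in S'$ and these $t$ we have
$$w_t(P)\ll\Big(\sqrt{\frac\nu t}+\frac{\mu\log H}{t}\Big)\log H.\tag{6}$$
Here and below, $t_p$ and $w_t$ are computed in $S$. We estimate in two ways the sum
$$\Sigma=\sum_{p\nmid q}\log p\sum_UE(U),$$
where $U$ runs over the residue classes of $S'$ modulo $p$.

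*Lower bound.* An edge with abscissae $x,x'$ contributes $\log(\operatorname{rad}(x-x')/q)$ to $\Sigma$, where $\operatorname{rad}$ denotes the product of the distinct prime factors. The number of positive integers up to $2H$ with a given radical $r\le 2H$ is at most
$$(2H)^{\eta/2}\prod_{p\mid r}(1-p^{-\eta/2})^{-1}\ll_\eta H^\eta .$$
Also $q$ divides $\operatorname{rad}(x-x')$, and the abscissae are distinct. So only $O_\eta(\nu H^{2\eta})$ edges have $\operatorname{rad}(x-x')\le qH^\eta$. If these make up at least half of the edges of $S'$, then (5) holds. We may therefore assume that
$$\Sigma\ge\tfrac14\eta\,\delta\nu\log H.\tag{7}$$

*Upper bound.* Suppose a class $U$ has $b$ points of one colour and $b'\ge b\ge1$ of the other. Then $E(U)\le b'b$. We can also split the larger colour class into at most $2b'/b$ blocks of size at most $b$, and apply (4) to each block together with the smaller colour class. The two bounds give $E(U)\le b'\phi(b)$, where
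$$\phi(t)=\min\{t,\ 8K^{-1}\delta(t/\nu)^s\}.$$
The function $\phi$ is increasing, and each point $P$ of the larger colour class has $t_p(P)\ge b$. Hence $E(U)\le\sum_{P\in U}\phi(t_p(P))$. This also holds when $U$ has only one colour.

Group the primes according to the dyadic range of $t_p(P)$ and use (6). With $t$ running over the powers of two up to $\nu$, we get
$$\Sigma\le\sum_{P\in S'}\sum_t\phi(2t)w_t(P)\ll\nu\log H\sum_t\Big(\frac\delta K\Big(\frac t\nu\Big)^\eta+\mu\log H\Big)\ll\nu\log H\Big(\frac{\delta}{K\eta}+\mu\log^2H\Big).$$
The implied constants here are absolute. Take $K$ to be a sufficiently large absolute multiple of $\eta^{-2}$. Comparison with (7) then gives $\delta\ll_\eta\mu\log^2H$, which proves (5). ∎

### Proof of Theorem 7

Now let the edges be all integral pairs. Choose a nonempty $S\subseteq\mathcal P$ maximising $E(S)/|S|^{5/4}$, and put $\nu=|S|$. It suffices to show that $E(S)\ll_\varepsilon H^\varepsilon\nu^{5/4}M^{1/2}$.

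Choose curves $C_1,C_2,\dots$ of degrees $e_1,e_2,\dots$, for as long as possible, so that $C_i$ contains more than $32e_i\sqrt\nu$ points of $S$ not on earlier curves. Then $\sum e_i\le\sqrt\nu/32$. By Bézout's theorem and the stopping rule, any other curve of degree $e$ contains at most $33e\sqrt\nu$ points of $S$.

At most $(\sum e_i)^2\le2^{-10}\nu$ points lie on two of the $C_i$. Delete them. By Lemma 8, at least half of the edges remain. The remaining points split into sets $S_i\subseteq C_i$ for $i\ge1$, and a set $S_0$ of points on none of the $C_i$.

*Edges not inside any $S_i$ with $i\ge1$.* Give each such $S_i$ a single random colour, and each point of $S_0$ its own random colour, all independently. No $C_i$ is mixed, so the coloured set is $33\sqrt\nu$-dispersed. Each edge under consideration is red–blue with probability $1/2$. By Proposition 10, the number of these edges is
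$$\ll_\varepsilon H^\varepsilon\nu^{7/4}\le H^\varepsilon\nu^{5/4}M^{1/2}.$$

*Edges inside $S_i$, where $i\ge1$.* Put $\nu_i=|S\cap C_i|$, so that $\nu_i/e_i>32\sqrt\nu\ge e_i$. A curve $C\neq C_i$ contains at most $e_i\deg C$ points of $S_i$, and $C_i$ contains at most $\nu_i$. So every colouring of $S_i$ is $(\nu_i/e_i)$-dispersed. The hypothesis of the theorem gives $e_i\ge\nu_i^{3/2}/M$. A random colouring and Proposition 10 now yield
$$E(S_i)\ll_\varepsilon H^\varepsilon|S_i|^{3/2}(\nu_i/e_i)^{1/2}\le H^\varepsilon|S_i|\,\nu_ie_i^{-1/2}\le H^\varepsilon|S_i|\,\nu^{1/4}M^{1/2}.$$
Summing over $i$ completes the proof. ∎

## 4. Proof of Theorem 1(b)

Theorem 1(b) follows from the next statement, applied with $\Lambda+2$ in place of $\Lambda$.

**Proposition 11.** *Fix $\Lambda>0$. If $\mathcal A\subseteq[-h^\Lambda,h^\Lambda]^n$ is a brick with $|\mathcal A|=h^v$, then $N(\mathcal A)\lesssim h^{(7v+4)/11}$.*

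*Proof.* For nonnegative integers $r_1,\dots,r_L$, the inequality $r\le1+\sqrt{r(r-1)}$ and Cauchy–Schwarz give
$$\sum r_i\le L+\Big(L\sum r_i(r_i-1)\Big)^{1/2}.\tag{8}$$

Write $|\mathcal A_J|=h^{v(J)}$. Adding one index to $J$ increases $v(J)$ by at most $1$. So whenever $-1<\xi\le v(J)$, there is $J'\subseteq J$ with $\xi\le v(J')<\xi+1$. In particular we can choose $J$ such that $m=v(J)$ satisfies
$$\frac{4v-4}{11}\le m<\frac{4v+7}{11}.\tag{9}$$
The set $\mathcal P_J$ has at most $h^m$ points and lies in $\mathbb Z^2\cap[-H,H]^2$ with $H=h^{O(1)}$.

*Step 1: points on curves.* Let $F\in\mathbb Q[X,Y]$ be irreducible of degree $e=h^\gamma$, and suppose that it involves both variables. We show that it has at most
$$4\,(eh^{m+1/2})^{2/3}=4h^{(2m+2\gamma+1)/3}\tag{10}$$
zeros in $\mathcal P_J$. This is trivial if $\gamma>m/2$. Otherwise split $J=J_1\sqcup J_2$ so that $j=v(J_2)$ satisfies
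$$\frac{m-2\gamma-1}3\le j<\frac{m-2\gamma+2}3 .$$
The number of zeros is at most the number of incidences between $\mathcal P_{J_1}$ and the family of curves $F(DX,Y+B)=0$, indexed by $(D,B)\in\mathcal P_{J_2}$.

Each curve occurs at most twice in this family. To see this, write $F=\sum_iX^iF_i(Y)$. Since $F$ is irreducible and involves both variables, at least two of the $F_i$ are nonzero and at least one is nonconstant. Suppose that $F(DX,Y+B)=cF(D'X,Y+B')$. Comparing leading coefficients in $Y$ gives $(D/D')^i=c$ whenever $F_i\ne0$, so $D=\pm D'$. It also follows that $F_i(Y+B)=F_i(Y+B')$ for all $i$, so $B=B'$.

Distinct curves of the family share at most $e^2$ points. Apply (8), with $r_i$ the number of distinct curves through the $i$th point of $\mathcal P_{J_1}$. The number of incidences is at most $2(h^{m-j}+eh^{(m+j)/2})$. By the choice of $j$, this is at most (10).

*Step 2: integral pairs.* Let $T$ be the number of integral pairs in $\mathcal P_J$ with nonzero slope. We show that
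$$T\lesssim h^{(7m+1)/4}.\tag{11}$$

Call a horizontal line *heavy* if it contains more than $h^{m/2}$ points of $\mathcal P_J$. There are at most $h^{m/2}$ heavy lines. Given a point $(x',y')$ and a heavy line $Y=y$ with $y\neq y'$, there are $\lesssim1$ integers $x$ with $x-x'\mid y-y'$. So the pairs with a point on a heavy line contribute $\lesssim h^{3m/2}$ to $T$.

Delete the points on heavy lines. Then keep one point, chosen uniformly and independently, on each vertical line that still has a point. Vertical lines contain $\lesssim1$ points, so each remaining integral pair survives with probability $\gtrsim1$.

The resulting set is admissible. It satisfies the hypothesis of Theorem 7 with $M=8h^{m+1/2}$. For curves involving both variables this is (10). A curve involving only one variable is a vertical line, or a horizontal line, or has no rational points, so it contains at most $h^{m/2}$ points of the set. Theorem 7 bounds the number of surviving pairs by $\lesssim h^{5m/4}h^{m/2+1/4}$. This proves (11).

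*Step 3: incidences.* The set $\mathcal L_{J^c}$ consists of at most $h^{v-m}$ lines, all with nonzero integer slope. If the $i$th line contains $r_i$ points of $\mathcal P_J$, then $\sum r_i(r_i-1)\le2T$. By (2), (8) and (11),
$$N(\mathcal A)\lesssim h^{v-m}+h^{(4v+3m+1)/8}.$$
By (9), both exponents are at most $(7v+4)/11$. ∎

## 5. Proof of Theorem 2

Split the nonzero integers in each side of $\mathfrak B$ by sign and dyadic size. This gives $O((\log h)^n)$ bricks. So it suffices to treat a brick $\mathcal A$ in which each $A_i$ is an interval of integers of one sign, with $X_i\le|x|<2X_i$ on $A_i$ for a power of two $X_i\ge1$. Note that $|A_i|\le\min\{h,X_i\}$.

Relabel the variables so that $X_1\ge\dots\ge X_n$. We may assume that $\mathcal A$ contains a solution. Then (1) gives
$$X_1\cdots X_n\ll X_1^d.\tag{12}$$

**Part (a).** Since $d\le2$ and $k_1\ge1$, the function $\big(\sum f_i(x_i)\big)/(ax_1^{k_1})$ has partial derivatives $O(1)$ on the convex hull of $\mathcal A$. It therefore varies by $O(h)$ there. At a solution it equals the integer $Q=\prod_{i\ge2}x_i^{k_i}$, so $Q$ takes $O(h)$ values.

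By Lemma 5, each value of $Q$ gives $\lesssim1$ tuples $(x_2,\dots,x_n)$. For each tuple, $x_1$ is a root of
$$f_1(X)-aQX^{k_1}+\sum_{i\ge2}f_i(x_i).$$
The coefficient of $X^{k_1}$ vanishes for at most one value of $Q$, and that value contributes $\lesssim h$ solutions. Every other value contributes $\lesssim1$. Hence $N(\mathcal A)\lesssim h$.

**Part (b).** If $n\le d$, Theorem 1(a) suffices, because $2d/3\le d-1$. So let $n>d$, and put $r=X_1/X_d$ and $J=\{d,\dots,n\}$. By (12),
$$|\mathcal P_J|\le hX_{d+1}\cdots X_n\ll hr^{d-1},\qquad|\mathcal L_{J^c}|\le h^{d-1}.$$

The ordinates of $\mathcal P_J$ lie in an interval of length $O(hX_d^{d-1})$. Every line of $\mathcal L_{J^c}$ has slope of absolute value at least $X_1\cdots X_{d-1}\ge rX_d^{d-1}$. So the points of $\mathcal P_J$ on any one of these lines have abscissae in an interval of length $O(h/r)$. By (2) and Lemma 5,
$$N(\mathcal A)\lesssim h^{d-1}(1+h/r).$$
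This suffices if $r\ge h^{1-1/d}$.

Suppose that $r<h^{1-1/d}$. Cut the plane into vertical strips whose width is a large constant multiple of $h/r$, so that each line has incidences in at most two strips. Let the $i$th strip contain $p_i$ points, and let $l_i$ lines have an incidence in it. Then
$$p_i\lesssim h/r,\qquad\sum p_i\ll hr^{d-1},\qquad\sum l_i\le2h^{d-1}.$$
By Hölder's inequality,
$$\sum(p_il_i)^{2/3}\le\Big(\sum p_i^2\Big)^{1/3}\Big(\sum l_i\Big)^{2/3}\lesssim h^{2d/3}r^{(d-2)/3}\le h^{d-1+2/(3d)}.$$
Also $hr^{d-1}\le h^{d-1+1/d}$. Applying (3) in each strip gives $N(\mathcal A)\lesssim h^{d-1+1/d}$.

**Part (c).** For a fixed $G\in\mathbb Z[Y_1,\dots,Y_l]$, choose $\Lambda$ such that $|G(y)|\le h^\Lambda$ on $[1,h]^l$ for all $h\ge2$. For integer points $y$ of this cube, reduction modulo $u$ shows that
$$|u|>h^\Lambda\ \text{ and }\ G(u+y_1,\dots,u+y_l)=0\quad\Longrightarrow\quad G(y)=0.\tag{13}$$
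So a diagonal box with common shift $|u|>h^\Lambda$ has no more solutions than $[1,h]^n$. We may therefore assume that $|u|\le h^\Lambda$.

If $|u|\le2h$, then $X_1\ll h$, and (12) gives $|\mathcal A|\ll h^d$. If $|u|>2h$, then all $X_i\asymp|u|$, and (12) forces $n\le d$ or $h\ll1$. So again $|\mathcal A|\ll h^d$. Propositions 6 and 11 now give the result. ∎

## 6. Proof of Theorem 3

Let $\|\cdot\|$ be the sup norm, and let $V(R)$ be the number of integer solutions with $\|x\|\le R$.

A nonzero solution has no zero coordinate. The classical Markoff–Hurwitz involution replaces $x_j$ by
$$a\prod_{i\ne j}x_i-x_j=\frac1{x_j}\sum_{i\ne j}x_i^2 .$$
Applied to a coordinate of least absolute value, it increases $\|x\|$. So there are infinitely many solutions. In this situation [7, Theorem 3] states that
$$V(R)\sim c(n,a)(\log R)^{\beta(n)};$$
the exceptional set in that theorem is empty for this equation.

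Clearly $\max_{\mathfrak B}N(\mathfrak B)\ge V((h-1)/2)$. It remains to prove that $N(\mathfrak B)\le V(Ch)$ for some $C=C(n)$. We do so by showing that descent does not increase distances.

*Step 1.* We claim that every solution with $|x_1|=\|x\|\ge R_0(n)$ satisfies
$$\sum_{i\ge2}|x_i|\le0.4\,|x_1|.\tag{14}$$
Taking absolute values and reordering, assume that $x_1\ge\dots\ge x_n\ge1$. Put $t=ax_3\cdots x_n$ and $\rho=x_2/x_1\le1$. Since $tx_1x_2>x_1^2+x_2^2$, the integer $t$ is at least $3$. The equation reads
$$t\rho=1+\rho^2+x_1^{-2}\sum_{i\ge3}x_i^2,$$
and the right side is at most $n$. Thus $x_3^2\le tx_2\le nx_1$, and hence $3\rho-\rho^2\le1+n^2/x_1$.

The function $3\rho-\rho^2$ increases on $[0,1]$ and exceeds $1.01$ at $\rho=0.39$. So for large $x_1$ we have $\rho\le0.39$, and also $\sum_{i\ge3}x_i\le n\sqrt{nx_1}\le0.01x_1$. This proves (14).

*Step 2.* Put $C=\max\{R_0,100(n+1)\}$. Let $S$ be a set of integer solutions of diameter at most $h$. Suppose that it contains a point $x$ with $\|x\|>Ch$, say $|x_1|=\|x\|$. By (14), $S$ lies in the convex cone
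$$\Big\{y\in\mathbb R^n:\ x_1y_1>0,\ \ \sum_{i\ge2}|y_i|\le0.41\,|y_1|\Big\}.$$
On this cone the function $\psi(y)=(y_2^2+\dots+y_n^2)/y_1$ satisfies
$$|\psi(y)|<|y_1|,\qquad\sum_i\Big|\frac{\partial\psi}{\partial y_i}\Big|\le0.41^2+2\cdot0.41<1 .$$
So the involution $y\mapsto(\psi(y),y_2,\dots,y_n)$ maps $S$ injectively to a set of integer solutions of diameter at most $h$. It strictly decreases the positive integer $\sum_{y\in S}\sum_i|y_i|$.

Start from the set of solutions in $\mathfrak B$ and repeat this step for as long as possible. We end with a set of the same size inside $[-Ch,Ch]^n$. Hence $N(\mathfrak B)\le V(Ch)$. ∎

## 7. Proof of Corollary 4

Since $n\ge12$, Theorem 1(a) gives $N^*(\mathfrak B)\lesssim h^{n-4}$. For the other solutions we need Hua's inequality uniformly in the position of the interval.

Let $f\in\mathbb Z[X]$ have degree at least $3$, and put
$$M_j=\int_0^1\Big|\sum_{x=u+1}^{u+h}\exp(2\pi i\alpha f(x))\Big|^{2^j}d\alpha .$$
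We claim that $M_3\lesssim h^5$ uniformly in $u$. By (13), applied to $G=\sum_{l=1}^8(-1)^lf(Y_l)$, we may assume that $|u|\le h^{O(1)}$.

The usual proof [14, Lemmas 2.3 and 2.5] then applies. Clearly $M_1\ll h$. For $j=1,2$, the $j$-fold difference of $f$ with steps $t_1,\dots,t_j$ is $t_1\cdots t_j$ times a nonconstant integer polynomial in $x$. For $|t_l|<h$ and $x$ in our interval it has size $h^{O(1)}$. So it takes the value $0$ at most $O(h^j)$ times, and any other value $\lesssim1$ times. Weyl differencing therefore gives
$$M_{j+1}\lesssim h^{2^j-j-1}\big(h^jM_j+h^{2^j}\big).$$
Hence $M_2\lesssim h^2$ and $M_3\lesssim h^5$.

Solutions with $x_i=0$ satisfy $\sum_{l\ne i}f_l(x_l)=-f_i(0)$. At least eight of these $n-1$ polynomials have degree at least $3$. By orthogonality and Hölder's inequality, with the trivial bound for the other $n-9$ variables, there are $\lesssim h^{n-9}h^5=h^{n-4}$ such solutions. ∎
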